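\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbf T}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\fD{\mathfrak D}
\newcommand\Sk{\operatorname{Sk}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title[Optimal positivity for skein algebras]{Optimal positivity for the skein algebras of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kauffman bracket skein algebra of a punctured surface is free over the polynomial ring of peripheral curves, with the bracelets as a basis. For every punctured surface, we determine the semiring generated by the structure constants of this basis. With three exceptions, it consists of all polynomials in the peripheral curves with coefficients in $\Z_{\geq 0}[A^{\pm}]$. The exceptions are the $4$-punctured sphere and the $1$-punctured torus, treated by Bousseau, and the $2$-punctured torus. The proof computes the quantum cluster scattering diagram on the space of laminations in terms of pants decompositions.
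\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the way in which products of curves on a surface depend on the loops around the punctures. We state the results in Section \ref{s:results} and outline their proof in Section \ref{s:outline}. Section \ref{s:physics} indicates the physical origin of the formulas that appear.

\subsection{Results on the bracelets basis}\label{s:results}

\subsubsection{Skein algebras}
Let $\bS_{g,\ell}$ be a closed connected oriented surface of genus $g$ with $\ell$ points removed. Its skein algebra $\Sk_A(\bS_{g,\ell})$ is spanned over $\Z[A^\pm]$ by framed links in $\bS_{g,\ell}\times(-1,1)$, modulo the Kauffman relations: a crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial loop equals $-A^2-A^{-2}$. Links are multiplied by stacking. Multicurves, that is, isotopy classes of disjoint unions of non-contractible simple closed curves, form a basis \cite{Prz}.

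Let $a_1,\dots,a_\ell$ be the peripheral curves, which are central, and let $B(\Z)$ be the set of multicurves with no peripheral component. Put $T_0=1$ and $T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$ for $n\geq1$. If $\gamma$ consists of $n_j$ copies of distinct curves $c_j$, its \emph{bracelet} is $\bT(\gamma)=\prod_jT_{n_j}(c_j)$. The bracelets with $\gamma\in B(\Z)$ form a basis over $\Z[A^\pm][a_1,\dots,a_\ell]$, and we write
\begin{equation}\label{eq:constants}
\bT(\alpha)\bT(\beta)=\sum_{\gamma\in B(\Z)}C_{\alpha,\beta}^{\gamma}\,\bT(\gamma),\qquad C_{\alpha,\beta}^{\gamma}\in\Z[A^\pm][a_1,\dots,a_\ell].
\end{equation}

\subsubsection{Known positivity results}
Following Fock and Goncharov \cite{FG06}, D.~Thurston conjectured that bracelets multiply positively \cite[Conjecture 4.20]{Thu}. In our notation, the conjecture says that $C_{\alpha,\beta}^\gamma$ is a $\Z_{\geq0}[A^\pm]$-linear combination of products $\prod_iT_{n_i}(a_i)$. It is now a theorem. The closed torus is due to Frohman and Gelca \cite{FrG}, the surfaces $\bS_{0,4}$ and $\bS_{1,1}$ to Bousseau \cite{Bou}, and all surfaces with $\ell\geq1$ to Mandel and Qin \cite{MQ}, building on \cite{GHKK,DM}. Recently Arthamonov, Sarafannikov and Solovyev \cite{ASS} settled the remaining closed surfaces, and reproved the case $\ell\geq1$, using Queffelec's theorem on the bands basis \cite{Que}.

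The main results of \cite{Bou} are stronger than Thurston's conjecture and do not follow from it. For $\bS_{0,4}$, set
\begin{gather*}
R_{1,0}=a_1a_2+a_3a_4,\qquad R_{0,1}=a_1a_3+a_2a_4,\qquad R_{1,1}=a_1a_4+a_2a_3,\\
y=a_1a_2a_3a_4+a_1^2+a_2^2+a_3^2+a_4^2+(A^2-A^{-2})^2,
\end{gather*}
and for $\bS_{1,1}$, set $z=a_1+A^2+A^{-2}$. By \cite[Theorems 1.2 and 1.3]{Bou}, the structure constants of these two surfaces are polynomials in these elements with coefficients in $\Z_{\geq0}[A^\pm]$. For $\bS_{0,4}$ this had been conjectured in \cite{BMPSW}.

\subsubsection{The optimal positivity result for all punctured surfaces}
From now on, we assume that $\ell\geq1$ and $3g-3+\ell\geq1$. On the other punctured surfaces, $B(\Z)$ contains only the empty multicurve. Define the semiring
\[
\cP_{g,\ell}=\begin{cases}
\Z_{\geq0}[A^\pm][R_{1,0},R_{0,1},R_{1,1},y]&\text{if }(g,\ell)=(0,4),\\
\Z_{\geq0}[A^\pm][z]&\text{if }(g,\ell)=(1,1),\\
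\Z_{\geq0}[A^\pm][a_1+a_2,\ a_1a_2+2]&\text{if }(g,\ell)=(1,2),\\
\Z_{\geq0}[A^\pm][a_1,\dots,a_\ell]&\text{otherwise.}
\end{cases}
\]
Our main result extends Bousseau's theorems to all these surfaces and is sharp for each of them.

\begin{thm}\label{thm:main}
For all $\alpha,\beta,\gamma\in B(\Z)$, we have $C_{\alpha,\beta}^\gamma\in\cP_{g,\ell}$. Conversely, each of the $\ell$ listed generators of $\cP_{g,\ell}$ is a structure constant. Thus $\cP_{g,\ell}$ is exactly the semiring generated by $A^{\pm1}$ and the structure constants.
\end{thm}

The following is an immediate consequence.

\begin{cor}\label{cor:real}
If $(g,\ell)\neq(0,4)$, then all $C_{\alpha,\beta}^\gamma$ belong to $\Z_{\geq0}[A^\pm][a_1,\dots,a_\ell]$. If moreover $(g,\ell)\neq(1,1),(1,2)$, a real specialization $a_i\mapsto t_i$ sends all structure constants into $\R_{\geq0}[A^\pm]$ if and only if $t_i\geq0$ for every $i$.
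\end{cor}

Thurston's conjecture allows structure constants such as $a_i^2-2$, and it gives positivity of a specialization only when all $t_i\geq2$. Corollary \ref{cor:real} also covers the values $t_i=2\cos(\pi/n_i)$, $n_i\geq2$, which describe orbifold points \cite{CS}.

At $A=1$, related results are due to Felikson and Tumarkin for bracelets on orbifolds \cite{FT}, and to Burcroff, Lee and Mou \cite{BLM}, who prove positivity in the exchange coefficients for generalized cluster algebras. Such cluster structures need a marked point which is not an orbifold point, whereas Theorem \ref{thm:main} treats all punctures at once.

Positivity of this kind need not survive quantization. The element $y$ lies in $\Z_{\geq0}[a_1,\dots,a_4]$ at $A=1$, but it does not lie in $\Z_{\geq0}[A^\pm][a_1,\dots,a_4]$; see \cite{LLRZ} for similar phenomena in rank two. The analogue of Theorem \ref{thm:main} for bands is also false. On $\bS_{0,5}$, Equation \eqref{eq:rel3} below with $j=1$ gives a product of two curves whose expansion in bands has constant term $a_1^2+a_2^2+a_3^2-1$.

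\subsection{Structure of the proof: walls and pants decompositions}\label{s:outline}

As in \cite{Bou}, we compute structure constants by quantum broken lines in an explicit scattering diagram. The existence of a suitable diagram $\fD$ is a theorem of Davison--Mandel and Mandel--Qin, and this is our main external input. Our task is to find its walls.

A pants decomposition $P$ spans a Lagrangian cone $\sigma_P$ of laminations. The walls through a general point of this cone commute. They can therefore be read off from products of two highly twisted curves in a $4$-holed sphere or a $1$-holed torus. Although $\sigma_P$ has only half the dimension of the space of laminations, we show that every non-trivial wall contains an open part of such a cone. This determines $\fD$ (Theorem \ref{thm:walls}).

Positivity then reduces to a few identities between rational functions. The factor coming from a pair of pants with two punctures is not positive, but it becomes positive when combined with the factor of the third boundary curve. Only on $\bS_{0,4}$ do two such pairs of pants share that curve. The argument also reproves \cite[Theorems 1.2 and 1.3]{Bou} without Gromov--Witten theory.

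\subsection{BPS spectra}\label{s:physics}

This subsection is not used in the proofs. A pants decomposition gives a weakly coupled description of the gauge theory attached to the surface \cite{Gai}, with one vector multiplet for each curve and four hypermultiplets for each pair of pants. These are the factors in Definition \ref{def:pants}. Their geometric counterparts are the ring domains and saddle connections of quadratic differentials \cite{GMN,BS}. For $\bS_{0,4}$ and $\bS_{1,1}$, this interpretation of the walls is given in \cite{Bou}.

\subsection{Plan of the paper}
Section \ref{s:scattering} recalls scattering diagrams and proves a local product formula. In Section \ref{s:positivity}, we state Theorem \ref{thm:walls} and deduce from it the first assertion of Theorem \ref{thm:main}. Section \ref{s:products} contains the skein computations, including the proof of the second assertion. Theorem \ref{thm:walls} is proved in Section \ref{s:walls}.

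\section{Quantum scattering diagrams on the space of laminations}\label{s:scattering}

We fix coordinates in Section \ref{s:coordinates}, state the result that we import in Section \ref{s:broken}, and study broken lines near commuting walls in Section \ref{s:local}. We write $\bS=\bS_{g,\ell}$ and $\cP=\cP_{g,\ell}$.

\subsection{Coordinates}\label{s:coordinates}

We refer to \cite{FG07,BL,BW} for the standard facts in this subsection. Fix an ideal triangulation $\Delta$ of $\bS$ without self-folded triangles, with set of edges $E$. Let $V=\R^E$, and let $\Lambda\subset\Z^E$ be the lattice of vectors with even sum over the sides of each triangle. A multicurve $\gamma$ is determined by its vector of intersection numbers $[\gamma]=(i(\gamma,e))_{e\in E}\in\Lambda$, which is additive under disjoint union.

A corner of a triangle, with adjacent sides $e,e'$ and opposite side $e''$, defines the linear form $m\mapsto(m_e+m_{e'}-m_{e''})/2$. Let $w_i$ be the minimum of these forms over the corners at the $i$-th puncture, and let $w=(w_1,\dots,w_\ell)$. Each $m\in\Lambda$ is uniquely the sum of a vector $[\gamma]$ with $\gamma\in B(\Z)$ and an integer combination of the $[a_i]$, namely
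\begin{equation}\label{eq:decomp}
m=[\gamma]+\sum_iw_i(m)[a_i].
\end{equation}

The Thurston form on $V$ is
\[
\la m,m'\ra=\frac12\sum_{\text{triangles}}\ \sum_{j\in\Z/3}\bigl(m_{e_j}m'_{e_{j+1}}-m_{e_{j+1}}m'_{e_j}\bigr),
\]
where the sides $e_j$ of each triangle are cyclically ordered as in the definition of the quantum trace. It is integral on $\Lambda$, it satisfies $\la\Lambda,2\Z^E\ra\subset2\Z$, and its radical $K$ is spanned by the $[a_i]$.

The quantum torus has basis $X^m$, $m\in\Lambda$, with $X^mX^{m'}=A^{\la m,m'\ra}X^{m+m'}$. The elements $\lambda_i=X^{[a_i]}$ are central, and we identify $a_i$ with $\lambda_i+\lambda_i^{-1}$. For a series $f=\sum_n f_nX^{-n}$, we put $X^m*f=\sum_nf_nX^{m-n}$.

Let $N^+=(2\Z_{\geq0})^E\setminus\{0\}$ and $|n|=\sum_en_e$. In a series with leading exponent $p$, the term $X^{p-n}$ has \emph{order} $|n|$. An identity holds \emph{to order $k$} if it holds after discarding the terms of order greater than $k$.

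\subsection{Quantum broken lines and bracelets}\label{s:broken}

A \emph{hyperplane} will always be a subspace $n^\perp\subset V$ with $n\in\Lambda\setminus K$, and $n$ is then a \emph{normal}. All hyperplanes contain $K$.

\begin{defn}
A \emph{quantum scattering diagram} consists of the following data.
\begin{enumerate}
\item An increasing sequence of finite sets of hyperplanes $\cH_k$, such that $n^\perp\in\cH_k$ whenever $n\in N^+\setminus K$ and $|n|\leq k$. The components of the set of points lying on no hyperplane of $\cH_k$ are the \emph{$k$-chambers}. The components of the set of points lying on exactly one are the \emph{$k$-facets}.
\item For each $k$-facet $F$ in a hyperplane $H$, elements $b_n(F)\in\Q(A)$ indexed by the $n\in N^+$ with $n^\perp=H$ and $|n|\leq k$. We require $b_n(F')=b_n(F)$ if $F'\subset F$ is a $k'$-facet with $k'\geq k$.
\end{enumerate}
\end{defn}

A path crossing $F$ acts by conjugation by $\exp(\sum_n\pm b_n(F)X^{-n})$, where the sign is that of $\la\,\cdot\,,n\ra$ just before the crossing. The diagram is \emph{consistent} if, for each $k$, every generic loop acts trivially to order $k$. Crossing $F$ from the side of $H$ that contains $m$ sends $X^m$ to $X^m*f_{F,m}$, where
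\begin{equation}\label{eq:wall}
f_{F,m}=\exp\Bigl(\sum_nb_n(F)\bigl(A^{|\la m,n\ra|}-A^{-|\la m,n\ra|}\bigr)X^{-n}\Bigr).
\end{equation}

We work to order $k$. A \emph{quantum broken line} of charge $p\in\Lambda$ is a piecewise affine path from infinity to a generic point $Q\in V$. Each of its segments carries a monomial $uX^m$ and has velocity $-m$. The first monomial is $X^p$. On crossing a $k$-facet $F$, the monomial $uX^m$ is replaced by one term of $uX^m*f_{F,m}$. Let $\vartheta_{p,Q}$ be the sum of the final monomials of all these lines, with $\vartheta_{p,Q}=X^p$ for $p\in K$. For a consistent diagram, the structure constants are
\begin{equation}\label{eq:C}
C(p,p';r)=\text{coefficient of $X^r$ in }\vartheta_{p,Q}\,\vartheta_{p',Q}.
\end{equation}
Here $k\geq|p+p'-r|$, and $Q$ is any generic point of a $k$-chamber whose closure contains $r$.

Extend the scalars of $\Sk_A(\bS)$ by the $\lambda_i^{\pm1}$, with $a_i=\lambda_i+\lambda_i^{-1}$. For $m$ as in \eqref{eq:decomp}, put $\theta_m=\lambda^{w(m)}\bT(\gamma)$. These elements form a $\Z[A^\pm]$-basis.

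\begin{thm}[Davison--Mandel, Mandel--Qin]\label{thm:MQ}
There is a consistent quantum scattering diagram $\fD$ such that, for all $p,p'\in\Lambda$,
\[
\theta_p\theta_{p'}=\sum_{r\in\Lambda}C(p,p';r)\,\theta_r.
\]
\end{thm}

The diagram $\fD$ is the quantum cluster scattering diagram of the $\mathcal X$-seed of $\Delta$, constructed in \cite{DM}, where the products of its theta functions are expressed by broken lines. We have merged the walls containing a given facet, which commute, and we have omitted central walls. Mandel and Qin prove that the quantum trace of \cite{BW} sends the $\theta_m$ to the theta functions. This is \cite[Theorem 1.4]{MQ} for $m\in2\Z^E$, and \cite[Theorem 1.1]{MQ}, applied with principal coefficients, for arbitrary multicurves. We index theta functions by their highest term; the opposite convention differs by the automorphism $X^m\mapsto X^{-m}$. No other property of $\fD$ will be used.

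We record two consequences. First,
\begin{equation}\label{eq:leading}
\theta_p\theta_{p'}=A^{\la p,p'\ra}\theta_{p+p'}+\sum_{n\in N^+}C(p,p';p+p'-n)\,\theta_{p+p'-n}.
\end{equation}
In particular, disjoint multicurves have orthogonal vectors. Second, the constants in \eqref{eq:constants} are invariant under each substitution $\lambda_i\mapsto\lambda_i^{-1}$, so
\begin{equation}\label{eq:weyl}
C(p,p';r)=C\bigl(p,p';r-2w_i(r)[a_i]\bigr)\qquad\text{if }w(p)=w(p')=0.
\end{equation}

After enlarging the sets $\cH_k$, we may assume that $w$ is linear on each $k$-chamber $\cC$. We denote its linear extension to $V$ by $w_\cC$. Every class in $\Lambda/(\Lambda\cap K)$ has exactly one representative killed by $w_\cC$.

\subsection{Commuting walls}\label{s:local}

Call $Q_0\in\Lambda$ \emph{$k$-abelian} if the hyperplanes of $\cH_k$ through $Q_0$ have pairwise orthogonal normals. For instance, lattice points of $k$-facets are $k$-abelian. Remove from $V$ the hyperplanes of $\cH_k$ that miss $Q_0$, and let $U$ be the component containing $Q_0$. It is an open convex cone.

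\begin{lem}\label{lem:local}
Let $Q_0$ be $k$-abelian, and let $H$ range over the hyperplanes of $\cH_k$ through $Q_0$. Fix $m,m'\in\Lambda$, and put $p=NQ_0+m$ and $p'=NQ_0+m'$ with $N$ a large integer.
\begin{enumerate}
\item The $b_n(F)$ are the same for all $k$-facets $F\subset H\cap U$. We write $f_{H,m}$ for the corresponding function \eqref{eq:wall}.
\item For generic $Q\in U$, we have $\vartheta_{p,Q}=X^p*\prod f_{H,m}$ to order $k$, the product being over those $H$ which strictly separate $m$ from $Q$.
\item Suppose that $m+m'$ lies on every $H$. If $r=p+p'-n$ with $|n|\leq k$, then $C(p,p';r)$ is $A^{\la p,r\ra}$ times the coefficient of $X^{-n}$ in $\prod_Hf_{H,m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a generic loop in $U$ which crosses $H$ exactly twice, through $F$ and $F'$. All the wall-crossings along it commute. So it acts by conjugation by some $\exp(\sum_n u_nX^{-n})$, with $u_n=\pm(b_n(F)-b_n(F'))$ when $n^\perp=H$. Since $X^{-n}$ is not central, consistency gives $u_n=0$.

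(2) For $N$ large, all exponents of order at most $k$ lie in $U$. A broken line traced backwards from $Q$ moves in these directions, so it stays in $U$. Its exponents then differ from $p$ by sums of normals of the hyperplanes $H$. Hence they all have pairing $\la m,n\ra$ with any such normal $n$. It follows that the line crosses exactly the $H$ separating $m$ from $Q$, once each, and that the function used there is $f_{H,m}$. Conversely, a choice of one term in each factor determines the final exponent, and then a unique broken line by tracing backwards.

(3) Both quantities vanish unless $n\in N^+\cup\{0\}$. In that case $r\in U$, so we may take $Q\in U$ in \eqref{eq:C}. A hyperplane $H$ not containing $m$ separates exactly one of $m,m'$ from $Q$, and $f_{H,m}=f_{H,m'}$. Finally, a product of terms $X^{p-n_1}X^{p'-n_2}$ with $n_1+n_2=n$ equals $A^{\la p-n_1,r\ra}X^r$. Here $\la n_1,r\ra=0$, because $r$ then lies on every $H$.
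\end{proof}

\section{Positivity from pants decompositions}\label{s:positivity}

In Section \ref{s:pants}, we attach functions to a pants decomposition and state that they are the walls of $\fD$. We check their positivity in Section \ref{s:wallpos}, and we deduce the positivity of the structure constants in Section \ref{s:constpos}.

\subsection{The walls of $\fD$}\label{s:pants}

Let $P=\{c_1,\dots,c_\xi\}$ be a pants decomposition of $\bS$, with $\xi=3g-3+\ell$. The vectors $[c_j]$ and $[a_i]$ are linearly independent, since a multicurve is determined by its vector. Put
\[
L_P=K+\sum_j\R[c_j],\qquad\sigma_P=K+\sum_j\R_{>0}[c_j].
\]
The space $L_P$ is isotropic and $\dim V/K=2\xi$, so $L_P^\perp=L_P$.

Consider a pair of pants of $P$ with boundary curves $b_1,b_2,b_3$. These may be peripheral, and two of them may coincide. The four vectors $[b_1]\pm[b_2]\pm[b_3]$ are non-zero, and we claim that they lie in $\pm N^+$. In minimal position, the edges of $\Delta$ cut the pair of pants along disjoint essential arcs, which fall into three isotopy classes. Let $s_1,s_2,s_3\in\Z_{\geq0}^E$ count the arcs in each class. If each class joins two different boundary components, the four vectors are, up to sign,
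\[
2s_1,\quad2s_2,\quad2s_3,\quad2(s_1+s_2+s_3).
\]
If instead the third class joins a boundary component to itself, they are, up to sign,
\[
2s_3,\quad2(s_1+s_3),\quad2(s_2+s_3),\quad2(s_1+s_2+s_3).
\]
This proves the claim. Let $N_P$ be the list, with multiplicities, of these vectors over all pairs of pants of $P$, with signs chosen so that they lie in $N^+$.

For a power series $\varphi$ and an integer $r\geq0$, put
\[
\varphi^{[r]}(x)=\prod_{j=1}^r\varphi\bigl(A^{2(2j-r-1)}x\bigr).
\]
We apply this to
\[
h(x)=1+x,\qquad G(x)=\frac1{(1-A^2x)(1-A^{-2}x)}.
\]

\begin{defn}\label{def:pants}
For a hyperplane $H\supset L_P$ and $m\in\Lambda$, we define
\[
f^P_{H,m}=\prod_{\substack{n\in N_P\\ n^\perp=H}}h^{[\,|\la m,n\ra|/2\,]}(X^{-n})\ \prod_{\substack{c\in P\\ [c]^\perp=H}}G^{[\,|\la m,[c]\ra|\,]}(X^{-2[c]}).
\]
\end{defn}

Passing from $\log\varphi$ to $\log\varphi^{[r]}$ multiplies the coefficient of $x^s$ by the quotient $(A^{2sr}-A^{-2sr})/(A^{2s}-A^{-2s})$. Hence $f^P_{H,m}$ has the form \eqref{eq:wall}, with coefficients $b^P_n$ independent of $m$.

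The next theorem is our main technical result. It is proved in Section \ref{s:walls}.

\begin{thm}\label{thm:walls}
Let $F$ be a $k$-facet of $\fD$, contained in the hyperplane $H$.
\begin{enumerate}
\item If the closure of $F$ contains a non-empty open subset of $\sigma_P$, then $f_{F,m}=f^P_{H,m}$ to order $k$, for all $m$.
\item If no cone $\sigma_P$ contained in $H$ meets $F$, then $f_{F,m}=1$ for all $m$.
\end{enumerate}
\end{thm}

\subsection{Positivity of the wall functions}\label{s:wallpos}

For $a=\lambda+\lambda^{-1}$ and $a'=\mu+\mu^{-1}$, put
\begin{align*}
\Phi_{a,a'}(x)&=\prod_{\epsilon,\epsilon'=\pm1}(1+\lambda^\epsilon\mu^{\epsilon'}x)=1+aa'(x+x^3)+(a^2+a'^2-2)x^2+x^4,\\
D(x)&=\frac1{(1-A^4x^2)(1-x^2)^2(1-A^{-4}x^2)}.
\end{align*}
Grouping consecutive factors in pairs gives $G^{[2r]}(x^2)=D^{[r]}(x)$. Write $u=a_1+a_2$ and $v=a_1a_2+2$. The following identities are verified by clearing denominators:
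\begin{align}
\frac{\Phi_{a,a'}(x)}{(1-x^2)^2}&=1+\frac{aa'(x+x^3)+(a^2+a'^2)x^2}{(1-x^2)^2},\label{eq:id1}\\
(1+a_1x+x^2)(1+a_2x+x^2)&=1+ux+vx^2+ux^3+x^4,\label{eq:id2}\\
\frac{\Phi_{a_1,a_2}(x)(1+x)^2}{(1-x^2)^2}&=1+vx+x^2+\frac{u^2x^2}{(1-x)^2},\label{eq:id3}\\
(1+a_1x+x^2)G(x)&=1+zx\,G(x),\label{eq:id4}\\
\Phi_{a_1,a_2}(x)\Phi_{a_3,a_4}(x)D(x)&=1+\frac{R_{1,0}(x+x^3)+yx^2}{(1-A^4x^2)(1-A^{-4}x^2)}\label{eq:id5}\\
&\qquad+x^3(R_{0,1}+R_{1,1}x)(R_{1,1}+R_{0,1}x)D(x).\notag
\end{align}
The last two are due to Bousseau \cite{Bou}.\footnote{In the first arXiv version of \cite{Bou}, the coefficient $R_{0,1}^2+R_{1,1}^2$ in \eqref{eq:id5} is misprinted as a product. This has no effect on positivity.}

\begin{lem}\label{lem:wallpos}
Let $H\supset L_P$ and $m\in\Lambda$. Then $f^P_{H,m}=X^\nu\varphi(X^{-n_0})$ for some normal $n_0$ of $H$, some $\nu\in\Lambda$ orthogonal to $H$, and some $\varphi\in\cP[[x]]$.
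\end{lem}

\begin{proof}
Since $L_P^\perp=L_P$, we can choose a normal $n_0$ which is primitive in $\bigoplus_j\Z[c_j]$. If $H=[c]^\perp$ with $c\in P$, we take $n_0=[c]$. Put $x=X^{-n_0}$ and $r=|\la m,n_0\ra|/2$. Replacing $n$ by $-n$ changes a factor of type $h$ only by a power of $X^n$. So we may assume that each $n$ in Definition \ref{def:pants} is a positive multiple of $n_0$ modulo $K$.

The factor $G^{[2r]}(x^2)$ of a curve has coefficients in $\Z_{\geq0}[A^\pm]$. So do the factors $h^{[r]}(x)$ of pairs of pants without punctures.

Suppose first that $(g,\ell)$ is none of $(0,4)$, $(1,1)$, $(1,2)$. A pair of pants with exactly one puncture $a_i$ is bounded by two distinct curves of $P$. It contributes either $1$ or $(1+a_ix+x^2)^{[r]}$. A pair of pants with two punctures $a,a'$ and third boundary curve $c$ contributes only when $H=[c]^\perp$. Together with the factor of $c$, it then gives $(\Phi_{a,a'}D)^{[r]}$, which is positive by \eqref{eq:id1}. The curve $c$ bounds at most one such pair of pants, since $\bS\neq\bS_{0,4}$.

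For $\bS_{1,2}$, there are two types of decomposition $P=\{c,c'\}$. In the first, the pairs of pants have boundaries $(a_1,c,c')$ and $(a_2,c,c')$. They contribute to the same hyperplanes, and we apply \eqref{eq:id2}. In the second, the boundaries are $(a_1,a_2,c)$ and $(c,c',c')$. The punctures then occur only for $H=[c]^\perp$. The second pair of pants contributes the vector $[c]$ twice to $N_P$, so $\varphi=(\Phi_{a_1,a_2}h^2D)^{[r]}$, and we apply \eqref{eq:id3}.

For $\bS_{1,1}$, we have $\varphi(x)=\psi^{[2r]}(x^2)$, where $\psi$ is the series \eqref{eq:id4}. For $\bS_{0,4}$, we have $\varphi=\psi^{[r]}$, where $\psi$ is the series \eqref{eq:id5}.
\end{proof}

\subsection{Positivity of the structure constants}\label{s:constpos}

Fix $k$. For each $k$-facet $F\subset H$, choose if possible a cone $\sigma_P\subset H$ meeting $F$, and let $g_{F,m}$ be the untruncated series $f^P_{H,m}$. If there is no such cone, put $g_{F,m}=1$. By Theorem \ref{thm:walls}, $g_{F,m}=f_{F,m}$ to order $k$. More generally,
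\begin{equation}\label{eq:refine}
\text{for each $k'\geq k$, some $k'$-facet $F'\subset F$ has $f_{F',m}=g_{F,m}$ to order $k'$.}
\end{equation}
Indeed, if a cone $\sigma_P$ was chosen, one of the finitely many $k'$-facets in $F$ has an open subset of $\sigma_P$ in its closure. Otherwise any $k'$-facet in $F$ will do.

The next lemma shows that the monomial $X^\nu$ in Lemma \ref{lem:wallpos} exactly compensates the bending of $w$.

\begin{lem}\label{lem:transition}
Let $F\subset H$ separate the $k$-chambers $\cC$ and $\cC'$. Let $m\in\Lambda$ lie strictly on the same side of $H$ as $\cC$, with $w_\cC(m)=0$. Then $X^m*g_{F,m}$ is a sum of monomials $X^{m_1}$ with $w_{\cC'}(m_1)=0$, each with a coefficient in $\cP$.
\end{lem}

\begin{proof}
Write $g_{F,m}=\sum_ng_nX^{-n}$, over all $n\in\Lambda$ orthogonal to $H$. Fix such an $n$ and a puncture $i$. Let $j$ be the $i$-th coordinate of $w_{\cC'}(m-n)$, and put $n^*=n+2j[a_i]$. We claim that $g_n=g_{n^*}$.

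Take $k'\geq\max(k,|n|,|n^*|)$, a facet $F'$ as in \eqref{eq:refine}, and $Q_0\in F'\cap\Lambda$ with $w(Q_0)=0$. Choose $m'\in\Lambda$ with $w_{\cC'}(m')=0$ and with $m+m'$ strictly on the side of $\cC'$. For $N$ large, $p=NQ_0+m$ lies in $\cC$ and $p'=NQ_0+m'$ lies in $\cC'$, so $w(p)=w(p')=0$. The point $r=p+p'-n$ lies in $\cC'$, so $w(r)=w_{\cC'}(m-n)$. For $Q$ near $r$, Lemma \ref{lem:local}(2) gives $\vartheta_{p,Q}=X^p*g_{F,m}$ and $\vartheta_{p',Q}=X^{p'}$ to order $k'$. Hence
\[
C(p,p';r)=A^{\la p-n,p'\ra}g_n.
\]
The same formula holds for $n^*$, with the same power of $A$. The claim now follows from \eqref{eq:weyl}.

Collect the terms of $X^m*g_{F,m}$ modulo $K$, using the representatives $m_1$ killed by $w_{\cC'}$. By Lemma \ref{lem:wallpos}, each non-zero coefficient is a Laurent monomial in the $\lambda_i$ times an element of $\cP$. By the claim, the coefficient is invariant under every substitution $\lambda_i\mapsto\lambda_i^{-1}$. The elements of $\cP$ are invariant too, so the Laurent monomial is $1$.
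\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
We may assume that $\alpha$ and $\beta$ are non-empty. Put $p=[\alpha]$, $p'=[\beta]$, $r=[\gamma]$ and $k_0=|p+p'-r|$, and take $k\geq\max(1,2k_0)$. Let $Q$ be generic in a $k$-chamber $\cC$ whose closure contains $r$, and hence $r+K$. By Theorem \ref{thm:MQ}, the part of $\vartheta_{p,Q}\vartheta_{p',Q}$ with exponents in $r+K$ is $C_{\alpha,\beta}^\gamma X^r$ to order $k$. We compute it with the functions $g_{F,m}$ in place of the $f_{F,m}$.

Group the broken lines of charge $p$ by their image in $V/K$. The lines in one group cross the same sequence of facets, and they differ only by translating their exponents by elements of $K$. The chamber $\cC_0$ containing their unbounded end has $p$ in its closure, so $w_{\cC_0}(p)=w(p)=0$. We can therefore apply Lemma \ref{lem:transition} at each facet in turn. The sum of the final monomials of the group is then $\omega X^m$, with $\omega\in\cP$ and $w_\cC(m)=0$.

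Similarly, a group of lines of charge $p'$ gives $\omega'X^{m'}$. If $m+m'\in r+K$, then $m+m'=r$, because $w_\cC$ kills both. Thus, to order $k$,
\begin{equation}\label{eq:final}
C_{\alpha,\beta}^\gamma=\sum\omega\omega'A^{\la m,m'\ra},
\end{equation}
where the sum is over pairs of groups with $m+m'=r$.

The truncation discards nothing. A monomial $\lambda^j$ occurring in the left-hand side, or in one of the summands, has order $k_0-\sum_ij_i|[a_i]|$, and this order is non-negative. Since $\lambda^{-j}$ occurs there too, the order of $\lambda^j$ is at most $2k_0\leq k$. So \eqref{eq:final} is an exact identity with finitely many terms, all of which lie in $\cP$.
\end{proof}

\section{Products in the $4$-holed sphere and the $1$-holed torus}\label{s:products}

In Section \ref{s:relations}, we recall the basic relations and prove the second assertion of Theorem \ref{thm:main}. In Section \ref{s:twisted}, we compute the product from which the walls will be extracted.

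\subsection{Relations and sharpness}\label{s:relations}

Let $Y$ be a $4$-holed sphere with boundary curves $b_1,\dots,b_4$, or a $1$-holed torus with boundary curve $b$. Its multicurves without boundary-parallel components are indexed by slopes as $\gamma_p$, $p\in\Z^2/\pm1$. Put
\[
c=\gamma_{(1,0)},\qquad\beta_t=\gamma_{(t,1)},\qquad\delta_t=\bT(\gamma_{(t,2)}),\qquad d=i(c,\beta_t),\qquad\tau=A^d.
\]

For the sphere, $d=2$. We number the boundary so that $c$ separates $b_1,b_2$ from $b_3,b_4$, and $\beta_0$ separates $b_1,b_3$ from $b_2,b_4$. We evaluate $R_{1,0},R_{0,1},R_{1,1},y$ at the $b_i$. We put $R=R_{1,0}$, and we let $\rho_t$ be $R_{0,1}$ for $t$ even and $R_{1,1}$ for $t$ odd. For the torus, $d=1$, and we put $R=\rho_t=0$ and $y=b+A^2+A^{-2}$.

In both cases, with the orientation convention of \cite{Bou},
\begin{gather}
c\beta_t=\tau\beta_{t+1}+\tau^{-1}\beta_{t-1}+\rho_{t+1},\label{eq:rel1}\\
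\beta_t^2=\delta_{2t}+2,\qquad\beta_{t\pm1}\beta_t=\tau^{\pm1}\delta_{2t\pm1}+\tau^{\mp1}c+R,\label{eq:rel2}\\
c\delta_j=\tau^2\delta_{j+1}+\tau^{-2}\delta_{j-1}+\sum_{|2i-j|\leq1}\tau^{2i-j}\rho_{j+1-i}\beta_i+\kappa_j,\label{eq:rel3}
\end{gather}
where $\kappa_j=y$ for $j$ odd and $\kappa_j=(\tau+\tau^{-1})R$ for $j$ even. For $j$ even, \eqref{eq:rel3} follows from \eqref{eq:rel1} and \eqref{eq:rel2}. The other relations come from resolving at most four crossings; see \cite{BP} and \cite[\S5.2]{Bou}.

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
For $\bS_{0,4}$ and $\bS_{1,1}$, the generators are constant terms in \eqref{eq:rel1}--\eqref{eq:rel3}. For the other surfaces, we apply
\[
\beta_1\beta_0=A^2\delta_1+A^{-2}c+b_1b_2+b_3b_4
\]
to a suitable $4$-holed sphere $Y\subset\bS$, whose boundary we may number as we wish.

For $\bS_{1,2}$, let $Y$ be the complement of a non-separating curve $b$. Depending on the numbering, $b_1b_2+b_3b_4$ is $(a_1+a_2)b$ or $(a_1a_2+2)+T_2(b)$.

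If $\ell\geq3$, let $Y$ be a disc containing three punctures $i,j,k$. Its outer boundary $b$ is essential and not peripheral, and we obtain $a_ib+a_ja_k$. If $\ell\leq2$ and $g\geq2$, let $b$ cut off a genus one subsurface containing only the $i$-th puncture. Cutting this subsurface along a non-separating curve $b'$ gives $Y$, and we obtain $a_ib+T_2(b')+2$. In both cases, the coefficient of $b$ is $a_i$.
\end{proof}

\subsection{The product of two twisted curves}\label{s:twisted}

Define $f_Y(x)=\sum_{s\geq0}f_sx^s$ by
\begin{equation}\label{eq:fY}
f_Y(x)=\Phi_{b_1,b_2}(x)\Phi_{b_3,b_4}(x)G^{[2]}(x^2)\quad\text{or}\quad f_Y(x)=(1+bx^2+x^4)G(x^2),
\end{equation}
for the sphere and the torus respectively. By \eqref{eq:id5} and \eqref{eq:id4}, in both cases
\begin{equation}\label{eq:fY2}
(1-\tau^{-2}x^2)(f_Y-1)=\frac{R(x+x^3)+yx^2}{1-\tau^2x^2}+\frac{x^3(\rho_0+\rho_1x)(\rho_1+\rho_0x)}{(1-\tau^2x^2)(1-x^2)^2}.
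\end{equation}
The next proposition can also be extracted from the scattering diagrams of \cite{Bou}. We give a direct proof.

\begin{prop}\label{prop:twisted}
For $j\geq1$, the terms of $\beta_{t+j}\beta_t$ whose bracelet does not cross $c$ add up to $\sum_{s=0}^j\tau^{s-j}f_s\,T_{j-s}(c)$.
\end{prop}

\begin{proof}
Shifting $t$ by one exchanges $\rho_0$ and $\rho_1$ and fixes $f_Y$, so we take $t=0$. By \eqref{eq:rel1}, the elements $\Pi_j=\tau^j\beta_j\beta_0$ satisfy
\begin{equation}\label{eq:rec}
\Pi_{j+1}=c\,\Pi_j-\Pi_{j-1}-\tau^j\rho_{j+1}\beta_0.
\end{equation}
Put $e(i,i')=\sum_{1\leq l\leq\min(i,i')}\tau^{2l-1}$. We show by induction that
\[
\Pi_j=\tau^{2j}\delta_j+\tau^j\sum_{i+i'=j}e(i,i')\rho_{i'}\beta_i+Z_j,
\]
where $Z_j$ is a polynomial in $c$ and the boundary curves. By \eqref{eq:rel2}, this holds for $j=0,1$, with $Z_0=2$ and $Z_1=c+\tau R$.

For $j\geq1$, substitute the formula into \eqref{eq:rec} and use \eqref{eq:rel1} and \eqref{eq:rel3}. The terms in $\delta$ match. For $i+i'=j+1$, the coefficients of $\tau^j\rho_{i'}\beta_i$ match because
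\begin{align*}
\tau\bigl(e(i,i')-e(i-1,i')\bigr)&-\tau^{-1}\bigl(e(i+1,i'-2)-e(i,i'-2)\bigr)\\
&=\tau^{2i}\bigl(\mathbf 1_{1\leq i\leq i'}-\mathbf 1_{0\leq i\leq i'-3}\bigr)=\tau^{2i}\bigl(\mathbf 1_{|2i-j|\leq1}-\mathbf 1_{i=0}\bigr).
\end{align*}
The remaining terms give $Z_{j+1}=cZ_j-Z_{j-1}+\chi_j$, where
\[
\chi_j=\tau^{2j}\kappa_j+\tau^j\sum_{i+i'=j}e(i,i')\rho_{i'}\rho_{i+1}.
\]
By the Chebyshev recursion, $Z_j=\sum_{s=0}^j\tau^s\varphi_sT_{j-s}(c)$ for $j\geq1$, where the series $\varphi=\sum_s\varphi_sx^s$ is determined by
\[
(1-\tau^{-2}x^2)(\varphi-1)=Rx+\sum_{j\geq1}\tau^{-j-1}\chi_jx^{j+1}.
\]
The term $Rx$ and the terms in $\kappa_j$ sum to the first fraction in \eqref{eq:fY2}. The other terms sum to
\[
\tau^{-1}x\sum_{l\geq1}\tau^{2l-1}\Bigl(\sum_{i'\geq l}\rho_{i'}x^{i'}\Bigr)\Bigl(\sum_{i\geq l}\rho_{i+1}x^i\Bigr),
\]
which is the second fraction. Hence $\varphi=f_Y$.
\end{proof}

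\section{Computation of the walls}\label{s:walls}

We prove the two parts of Theorem \ref{thm:walls} in Sections \ref{s:part1} and \ref{s:part2} respectively. This ends the proof of Theorem \ref{thm:main}.

\subsection{Walls along a pants decomposition}\label{s:part1}

Suppose that the closure of $F$ contains a non-empty open subset of $\sigma_P$, so that $L_P\subset H$. Fix $c\in P$, and let $Y$ be the component of the complement of the other curves of $P$ which contains $c$. We use the notation of Section \ref{s:products} for $Y$.

We first locate the curves $\beta_t$. The vectors $[\beta_t]$ are distinct. So, comparing \eqref{eq:rel1} with \eqref{eq:leading}, we see that for $|t|$ large, $[c]+[\beta_t]$ is either $[\beta_{t+1}]$ or $[\beta_{t-1}]$. The pairing $\la[c],[\beta_t]\ra$ is $d$ in the first case and $-d$ in the second. As $t\to+\infty$, the first case must occur, because the vectors $[\beta_t]$ cannot decrease forever. Once it occurs, it persists. The argument for $t\to-\infty$ is symmetric. Hence there are $m_\pm\in\Lambda$ such that
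\[
[\beta_{\pm t}]=t[c]+m_\pm\quad\text{for }t\gg0,\qquad\la[c],m_\pm\ra=\pm d.
\]
The $m_\pm$ are orthogonal to the other curves of $P$. Therefore $m_++m_-\in L_P^\perp=L_P$.

In \eqref{eq:fY}, substitute $x=X^{-[c]}$, and substitute $X^{[b]}+X^{-[b]}$ for each boundary curve $b$ of $Y$. The numerator becomes a product of factors $1+X^{\pm n}$, one for each $n\in N_P$ not orthogonal to $m_+$. Each such $n$ has $|\la m_+,n\ra|=2$. So, for some $\mu\in\Lambda\cap L_P$, the series $f_Y$ becomes
\begin{equation}\label{eq:side1}
X^\mu*\prod_{H'\supset L_P}f^P_{H',m_+}.
\end{equation}

We may increase $k$, replacing $F$ by a smaller facet whose closure still contains an open subset of $\sigma_P$. So we assume that $k\geq|m_++m_--\mu|$ for every $c\in P$. Choose $Q_0=\sum_ju_j[c_j]$ in the closure of $F$, with positive integers $u_j$, such that every hyperplane of $\cH_k$ through $Q_0$ contains $L_P$. The normals of these hyperplanes lie in $L_P$, so $Q_0$ is $k$-abelian.

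Let $N$ be large, let $t$ be the coefficient of $[c]$ in $NQ_0$, and put $p_\pm=NQ_0+m_\pm$. Then
\[
\theta_{p_+}\theta_{p_-}=\beta_t\beta_{-t}\prod_{c_j\neq c}\bigl(T_{2Nu_j}(c_j)+2\bigr).
\]
For fixed $\nu\in\Lambda\cap L_P$, we compute the coefficient of $\theta_r$, where $r=2NQ_0+\nu$, in two ways.

The multicurve of $r$ is supported on $P$, so only the terms of Proposition \ref{prop:twisted} contribute. If $-s$ is the coefficient of $[c]$ in $\nu$, the relevant term is $\tau^{s-2t}f_sT_{2t-s}(c)$, with $f_s=0$ for $s<0$. We have $\tau^{s-2t}=A^{\la p_+,r\ra}$. Deep inside $\sigma_P$, multiplication by a boundary curve $b$ of $Y$ sends $\theta_{r'}$ to $\theta_{r'+[b]}+\theta_{r'-[b]}$. It follows that $A^{-\la p_+,r\ra}C(p_+,p_-;r)$ is the coefficient of $X^\nu$ in \eqref{eq:side1}.

On the other hand, if $|m_++m_--\nu|\leq k$, then by Lemma \ref{lem:local}(3) the same quantity is the coefficient of $X^\nu$ in
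\begin{equation}\label{eq:side2}
X^{m_++m_-}*\prod_{Q_0\in H'\in\cH_k}f_{H',m_+}.
\end{equation}
Taking $\nu=\mu$ and $\nu=m_++m_-$, we see that each of these vectors is coordinatewise at most the other. So they are equal, and the products in \eqref{eq:side1} and \eqref{eq:side2} agree to order $k$.

Now let $n\in N^+$ with $n^\perp=H$ and $|n|\leq k$. Then $n\in L_P\setminus K$, so we can choose $c\in P$ with a non-zero coefficient in $n$. For this choice, $\la m_+,n\ra\neq0$. Comparing the coefficients of $X^{-n}$ in the logarithms of the two products gives $b_n(F)=b_n^P$. This proves Theorem \ref{thm:walls}(1).

\subsection{Every wall meets a pants cone}\label{s:part2}

For an ideal arc $\eta$, and for $m$ as in \eqref{eq:decomp}, put
\[
I_\eta(m)=i(\eta,\gamma)+\sum_iw_i(m)\,i(\eta,a_i).
\]
For an edge of $\Delta$, this is a coordinate of $m$. If a flip replaces $\eta$ by $\eta'$ in a quadrilateral with successive sides $e_1,\dots,e_4$, the tropical Ptolemy relation \cite{FG07} reads
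\begin{equation}\label{eq:ptolemy}
I_\eta+I_{\eta'}=\max(I_{e_1}+I_{e_3},\,I_{e_2}+I_{e_4}).
\end{equation}
Any two ideal triangulations are related by flips, so each $I_\eta$ extends to a continuous, positively homogeneous, piecewise linear function on $V$. Resolving crossings does not increase the number of intersections with $\eta$. Hence
\begin{equation}\label{eq:subadd}
C(p,p';r)\neq0\quad\Longrightarrow\quad I_\eta(r)\leq I_\eta(p)+I_\eta(p').
\end{equation}
Taking $r=p+p'$ shows that $I_\eta$ is convex.

The \emph{shear} of the flip is the function $s=I_{e_1}+I_{e_3}-I_{e_2}-I_{e_4}$. It is invariant under translation by $K$.

\begin{lem}\label{lem:completion}
Let $s$ be the shear of a flip at an edge $\eta$ of any ideal triangulation. If $\gamma\in B(\Z)$ and $s([\gamma])=0$, then there is a pants decomposition $P$, containing the components of $\gamma$, such that $s$ vanishes on $\sigma_P$.
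\end{lem}

\begin{proof}
A multicurve is \emph{normal} if it meets each triangle in arcs joining different sides. It then realizes its intersection numbers with the edges. In the quadrilateral around $\eta$, an arc of a normal multicurve either cuts off a corner or joins opposite sides. In the second case, we call it \emph{transverse}. Corner arcs contribute $0$ to $s$. The two kinds of transverse arcs contribute $2$ and $-2$, and they cannot both occur. So the shear vanishes exactly when there is no transverse arc.

Let $\Gamma$ be a maximal family of disjoint, pairwise non-isotopic normal curves without transverse arcs, containing the components of $\gamma$ and all the peripheral curves. Let $\varepsilon$ be the segment of $\eta$ between the arcs of $\Gamma$ cutting off one end of $\eta$ and those cutting off the other end. Any transverse arc disjoint from $\Gamma$ crosses $\varepsilon$.

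Suppose that some compact piece $Y$ of the surface cut along $\Gamma$ is not a pair of pants. Then $Y$ contains an essential curve $c$ which is not parallel to $\partial Y$ and is disjoint from $\varepsilon$. Indeed, if $\varepsilon$ is an essential arc of $Y$, one of the boundary components of a regular neighbourhood of $\varepsilon\cup\partial Y$ will do. Otherwise $\varepsilon$ imposes no condition.

If $c$ is not normal, an innermost returning arc of $c$ bounds a bigon with an edge. This bigon misses $\Gamma$, since $\Gamma$ is normal. Pushing $c$ across it removes two intersections with the edges and creates no new ones. So we may take $c$ normal and still disjoint from $\Gamma\cup\varepsilon$. It has no transverse arc, which contradicts maximality.

Thus the non-peripheral curves of $\Gamma$ form a pants decomposition $P$. The shear vanishes on $\sigma_P$ by additivity.
\end{proof}

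\begin{proof}[Proof of Theorem \ref{thm:walls}(2)]
Suppose that $b_n(F)\neq0$ for some $n$, and take $|n|$ minimal. We must find a cone $\sigma_P\subset H$ meeting $F$.

Call an ideal triangulation \emph{regular} if there is a dense open subset of $F$ such that the functions $I_e$ of its edges are linear on a neighbourhood in $V$ of each point of that subset. The triangulation $\Delta$ is regular.

\emph{Case 1: some triangulation is not regular.} Then some flip, replacing $\eta$ by $\eta'$, takes a regular triangulation to one which is not. There is a non-empty open set $O\subset F$ at each point of which the functions of the first triangulation are locally linear, while $I_{\eta'}$ is not. By \eqref{eq:ptolemy}, near each $Q\in O$ the shear $s$ is a non-zero linear form vanishing at $Q$. So $s$ vanishes on $O$, and its zero set near $Q$ is exactly $H$.

Take $Q\in O$ rational. After rescaling and translating by $K$, we have $Q=[\gamma]$ with $\gamma\in B(\Z)$. Lemma \ref{lem:completion} gives a cone $\sigma_P$ on which $s$ vanishes and whose closure contains $Q$. Its points near $Q$ lie in $H$, hence in $F$. Thus $\sigma_P\subset H$ and $\sigma_P$ meets $F$.

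\emph{Case 2: all triangulations are regular.} Let $\eta$ be an ideal arc, and let $Q_0\in F\cap\Lambda$ be a point near which $I_\eta$ is linear. Choose $m\in\Lambda\setminus H$. By the minimality of $|n|$, the coefficient of $X^{-n}$ in $f_{F,m}$ is not zero. By Lemma \ref{lem:local}(3), for $N$ large,
\[
C(NQ_0+m,\,NQ_0-m;\,2NQ_0-n)\neq0.
\]
Then \eqref{eq:subadd} shows that the derivative of $I_\eta$ at $Q_0$ in the direction $n$ is non-negative. By convexity, $I_\eta(Q_0+tn)\geq I_\eta(Q_0)$ for all $t\geq0$. The rays through such points $Q_0$ are dense in $F$. By homogeneity and continuity, we obtain
\[
I_\eta(Q+n)\geq I_\eta(Q)\qquad\text{for all $Q\in F$ and all ideal arcs $\eta$.}
\]

Fix $Q\in F\cap\Lambda$, and let $\gamma,\gamma'\in B(\Z)$ be the multicurves of $Q$ and $Q+n$. Since $i(\eta,a_i)\leq2$, the difference $i(\eta,\gamma)-i(\eta,\gamma')$ is bounded above independently of $\eta$. Suppose that a component $c$ of $\gamma'$ crosses $\gamma$. Apply powers of the Dehn twist along $c$ to an ideal arc crossing $c$. The resulting arcs have constant intersection number with $\gamma'$ and unbounded intersection number with $\gamma$, a contradiction.

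So $\gamma$ and $\gamma'$ are disjoint, and their components belong to a common pants decomposition $P$. Then $n\in L_P$, and therefore $\sigma_P\subset L_P\subset n^\perp=H$. The closure of $\sigma_P$ contains $Q$, and $F$ is open in $H$, so $\sigma_P$ meets $F$.
\end{proof}

\end{document}
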